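\documentclass[10pt,onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{Spectral Universal Optimality on Spheres and Projective Spaces
and Many-Body Energy Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how to place $N$ points on a sphere or a projective
space so as to minimize $\tr F(W)$, where $W$ is the matrix of their
pairwise interactions. Such an energy couples arbitrarily many points at
once. An explicit lower bound is proved for every interaction that is
completely monotonic in the squared chordal distance and every $F$ whose
second derivative is nonnegative and nondecreasing. Every sharp
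configuration attains the bound. Hence the cross-polytopes, the
icosahedron, the minimal vectors of the $E_8$ and Leech lattices and
complete sets of mutually unbiased bases minimize all these energies
simultaneously, including every Schatten norm of order $p\ge2$ of the kernel
matrix. This extends the universal optimality theorem of Cohn and Kumar
for sharp configurations from pair energies to many-body energies. Earlier
exact solutions of the spectral problem concerned the regular simplex, or
quantities that reduce to a pair energy. As applications, the extreme free
energy of coupled oscillators and the largest R\'enyi entropies of real
coherent-state codes are determined whenever a sharp configuration exists.
\end{abstract}

\section{Introduction}

Let $\M$ be the unit sphere of $\mathbb{R}^n$, or the \emph{projective space}
of lines in $\mathbb{L}^n$, where $n\ge2$ and $\mathbb{L}$ is $\mathbb{R}$,
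$\mathbb{C}$ or $\mathbb{H}$. Put $t(x,y)=\langle x,y\rangle$ on the sphere,
and $t(x,y)=2|\langle x,y\rangle|^2-1$ for lines spanned by unit vectors $x$
and $y$. In both cases $t\in[-1,1]$, and the squared chordal distance is a
multiple of $1-t$. A \emph{code} is a set $X=\{x_1,\dots,x_N\}$ of $N\ge2$
distinct points of $\M$, and we write $t_{ab}=t(x_a,x_b)$.

The problem addressed here is the minimization of a spectral energy over all
codes of a given size. A function $g$ on $[-1,1)$ is \emph{absolutely
monotonic} if it is a convergent series $\sum_{r\ge0}c_r(1+t)^r$ with all
$c_r\ge0$. Equivalently, it is completely monotonic in the squared distance.
Inverse powers of the distance and Gaussians are examples. The
\emph{interaction matrix} $W_X$ has zero diagonal and entries $g(t_{ab})$ for
$a\ne b$. For a real function $F$, the \emph{spectral energy} of $X$ is
$\tr F(W_X)$. If $g$ has a finite limit $g(1)$, we also use the \emph{kernel
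matrix} $G_X=W_X+g(1)I$, which is positive semidefinite. For example,
\begin{equation}
\tr G_X^{\,p}=\sum_{a_1,\dots,a_p}g(t_{a_1a_2})\,g(t_{a_2a_3})\cdots
g(t_{a_pa_1})
\label{eq:ring}
\end{equation}
is a $p$-body energy.

The harmonic analysis that we need is standard \cite{DGS,Lev,CK}. Let $\nu$ be
the law of $t(x,y)$ for a uniformly distributed $y$. Its density is
proportional to $(1-t)^\alpha(1+t)^\beta$, with $\alpha\ge\beta\ge-1/2$. Let
$Z_0=1,Z_1,\dots$ be its orthogonal polynomials, normalized by
$\int Z_l^2\,d\nu=Z_l(1)=d_l>0$. Then $Z_l(t(x,y))$ is the reproducing kernel
of a space of functions of dimension $d_l$. So the matrix $[Z_l(t_{ab})]$ is
positive semidefinite and has rank at most $d_l$. A polynomial $p$ is
\emph{positive definite} if it is a nonnegative combination of the $Z_l$. In
that case
\begin{equation}
\sum_{a,b}p(t_{ab})\ge N^2\int p\,d\nu
\label{eq:pd}
\end{equation}
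for every code. We use the following theorem of Gasper \cite{Gasper}: if
$\alpha'\ge\beta'>-1$ and $\alpha'+\beta'\ge-1$, then a product of two Jacobi
polynomials with parameters $(\alpha',\beta')$ is a nonnegative combination of
Jacobi polynomials with those parameters. In particular, products of positive
definite polynomials are positive definite. All orthogonal polynomials in
this paper have positive leading coefficients.

A code is an \emph{$s$-design} if (\ref{eq:pd}) is an equality for all
polynomials of degree at most $s$. Suppose that $t_{ab}$ takes $m$ values for
$a\ne b$. The code is a \emph{sharp configuration} if it is a
$(2m-1)$-design, or if it is a $(2m-2)$-design and $-1$ is one of the values.
On spheres the sharp configurations include the regular polygons, simplices
and cross-polytopes, the icosahedron, the $240$ roots of $E_8$ and the
$196560$ minimal vectors of the Leech lattice. In projective spaces they
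include the equiangular tight frames and the complete sets of mutually
unbiased bases in $\mathbb{C}^n$. Longer lists are given in \cite{Lev,CK}.

Much is known about pair energies. Levenshtein \cite{Lev} proved that sharp
configurations have the largest possible minimum distance. Building on the
linear programming bound of Yudin \cite{Yudin}, Cohn and Kumar \cite{CK}
proved that they are \emph{universally optimal}: they minimize
$\sum_{a\ne b}g(t_{ab})$ for every absolutely monotonic $g$. A corresponding
lower bound for spherical codes of any size is given in \cite{BDHSS}, and
three-point bounds have established universal optimality for a few more codes
\cite{CW,CLL}. Less is known when the energy itself involves more than two
points. A potential theory for such energies is developed in \cite{Bilyk}.
Osting and Marzuola \cite{OM} posed the problem of optimizing spectral
invariants of the interaction matrix and of its Laplacian. On the sphere they
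showed that the regular simplex is extremal for several of them. Exner
\cite{Exner} optimized the principal eigenvalue of a family of point
interactions by a reduction to the theorem of Cohn and Kumar. We know of no
earlier result that identifies the minimizer of (\ref{eq:ring}) with $p\ge3$
for any of the exceptional configurations.

This paper shows that every sharp configuration minimizes $\tr F(W_X)$ for all
absolutely monotonic $g$ and all $F$ such that $F''$ is nonnegative and
nondecreasing. The argument first bounds a spectral energy from below by a
pair energy. The resulting pair potential oscillates, so the theorem of Cohn
and Kumar does not apply to it. The main step is an inequality that covers
these oscillating potentials. The method has a limit that should be stated at
once. For convex $F$ with decreasing $F''$, which includes the determinant and
the von Neumann entropy of $G_X$, we prove optimality only among
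$(2m-2)$-designs.

\section{Weighted Pair Energies on $\M$}\label{sec:pair}

This section proves the inequality for pair energies on which the bounds of
Section \ref{sec:bounds} rest. It depends on a sharp configuration only
through its distance distribution, so we state it for a quadrature rule.

An \emph{$N$-quadrature} is a functional
\[
Qf=\frac{f(1)}{N}+\sum_{i=1}^m\rho_if(t_i),\qquad
-1\le t_1<\dots<t_m<1,\quad \rho_i>0,
\]
such that $Qf=\int f\,d\nu$ for $\deg f\le2m-2$, and one of the following
holds:
\begin{itemize}
\item $QZ_{2m-1}=0$, in which case we put $\varepsilon=0$;
\item $QZ_{2m-1}>0$ and $t_1=-1$, in which case we put $\varepsilon=1$.
\end{itemize}
Thus $Q$ is exact up to degree $2m-1-\varepsilon$. By (\ref{eq:pd}), a sharp
configuration gives the $N$-quadrature $Qf=N^{-2}\sum_{a,b}f(t_{ab})$.
Levenshtein's quadrature rules \cite{Lev} supply one for every $N$, whether or
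not a sharp configuration of that size exists.

Let $S_j=Z_0+\dots+Z_j$. A polynomial is called \emph{admissible} if it is a
nonnegative combination of $S_0,\dots,S_{m-1}$. Equivalently, it has the form
\[
k=\frac1N\sum_{l<m}\kappa_lZ_l,\qquad
\kappa_0\ge\kappa_1\ge\dots\ge\kappa_{m-1}\ge0 .
\]
An admissible polynomial is positive definite, but it may change sign $m-1$
times on $[-1,1]$.

\begin{thm}\label{thm:pair}
Let $Q$ be an $N$-quadrature and let $g$ be absolutely monotonic. Let $h$ be
the polynomial of degree less than $m$ that agrees with $g$ at
$t_1,\dots,t_m$. Then $h$ is admissible. Moreover, for every admissible $k$
and every code of size $N$,
\begin{equation}
\sum_{a\ne b}k(t_{ab})\bigl(g(t_{ab})-h(t_{ab})\bigr)\ge0 .
\label{eq:pair}
\end{equation}
If $k\ne0$ and $g$ is not a polynomial, then equality in (\ref{eq:pair})
implies that $t_{ab}\le t_m$ for all $a\ne b$.
\end{thm}

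The known bounds for pair energies correspond to a constant $k$.

\begin{example}
Take $k=1$ in (\ref{eq:pair}) and apply (\ref{eq:pd}) to $h$. This gives
\[
\sum_{a\ne b}g(t_{ab})\ge N^2\int h\,d\nu-Nh(1)=N^2\sum_{i=1}^m\rho_ig(t_i).
\]
This is the bound of \cite{BDHSS}, and for a sharp configuration it is the
theorem of \cite{CK}.
\end{example}

As in \cite{Yudin,CK}, the proof bounds the potential from below by a positive
definite interpolating polynomial. The positivity needed for a nonconstant $k$
comes from the next lemma, which takes the place of the conductivity argument
of \cite{CK}. We repeatedly use an elementary fact. If $P_l$ is the orthogonal
polynomial of degree $l$ of a measure $\sigma$, then
\begin{equation}
\int fP_l\,d\sigma\ge0\quad\text{whenever $\deg f\le l$ and $f$ has a
positive leading coefficient.}
\label{eq:sign}
\end{equation}

Let $\sigma$ be a positive measure supported on exactly $q\ge0$ points of
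$[-1,1)$. Let $\Omega$ be the monic polynomial of degree $q$ that vanishes at
these points, and let $P_0,\dots,P_{q-1}$ be the orthogonal polynomials of
$\sigma$. Define $\K(\sigma)$ to be the convex cone of all functions
$\pi+\Omega u$, where $\pi$ is a nonnegative combination of the $P_l$ and $u$
is absolutely monotonic.

\begin{lem}\label{lem:cone}
The cone $\K(\sigma)$ has the following properties.
\begin{enumerate}
\item[(i)] It contains every polynomial $f$ of degree at most $q$ that has a
positive leading coefficient and satisfies $\int fP_l\,d\sigma\ge0$ for all
$l<q$.
\item[(ii)] If $f\in\K(\sigma)$ is a polynomial and $v$ is absolutely
monotonic, then $fv\in\K(\sigma)$. If in addition $f\ne0$ and $v$ is not a
polynomial, then $fv=\pi+\Omega u$ with $u>0$ on $(-1,1)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For (i), divide $f$ by $\Omega$. The quotient is a nonnegative constant. The
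remainder agrees with $f$ on the support of $\sigma$, so its coefficient on
$P_l$ has the sign of $\int fP_l\,d\sigma$.

For (ii), observe that $\int(1+t)P_lP_i\,d\sigma\ge0$ for all $i,l<q$. This is
clear for $i=l$, and it follows from (\ref{eq:sign}) for $i\ne l$. By (i),
$(1+t)P_l\in\K(\sigma)$. Hence $\K(\sigma)$ is closed under multiplication by
$1+t$, and $(1+t)^rf=\pi_r+\Omega u_r\in\K(\sigma)$ for every $r$.

Now let $v=\sum_rc_r(1+t)^r$. The series $\pi=\sum_rc_r\pi_r$ converges at the
$q$ support points, so it converges to a nonnegative combination of the $P_l$.
Therefore $u=\sum_rc_ru_r$ converges at all other points of $[-1,1)$. It has
nonnegative coefficients in powers of $1+t$, so it converges on all of
$[-1,1)$ and is absolutely monotonic. If $f\ne0$, then $u_r\ne0$ for $r\ge q$.
If also $v$ is not a polynomial, then $c_r>0$ for some such $r$, and so $u>0$
on $(-1,1)$.
\end{IEEEproof}

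\begin{IEEEproof}[Proof of Theorem \ref{thm:pair}]
Put $q=m-\varepsilon$ and
\[
\omega=\prod_{i=1}^m(t-t_i),\qquad
\tilde\omega=\prod_{i=1+\varepsilon}^m(t-t_i),\qquad
\sigma_0=\sum_{i=1}^m\rho_i(1-t_i)\delta_{t_i},\qquad
\tilde\sigma=(1+t)^\varepsilon\sigma_0 .
\]
Then $\omega=(1+t)^\varepsilon\tilde\omega$, and $\tilde\sigma$ is supported
on the $q$ zeros of $\tilde\omega$.

\emph{Step 1: the polynomial $h$.} We have $\int S_jf\,d\nu=f(1)$ for
$\deg f\le j$. Hence the $S_j$ are the orthogonal polynomials of
$(1-t)\,d\nu$. For $i<j<m$ the polynomial $(1-t)S_iS_j$ has degree at most
$2m-2$, so
\[
\int S_iS_j\,d\sigma_0=Q\bigl((1-t)S_iS_j\bigr)=0 .
\]
Thus $S_0,\dots,S_{m-1}$ are also the orthogonal polynomials of $\sigma_0$.
Lemma \ref{lem:cone}(ii), applied to $\sigma_0$ with $f=1$ and $v=g$, gives
\[
g=h+\omega g_1,
\]
where $h$ is admissible and $g_1$ is absolutely monotonic. If $g$ is not a
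polynomial, neither is $g_1$.

\emph{Step 2: a polynomial minorant.} Let $R_0,R_1,\dots$ be the orthogonal
polynomials of $(1-t)(1+t)^\varepsilon d\nu$. They are Jacobi polynomials with
parameters $(\alpha+1,\beta+\varepsilon)$. For $i,l<q$ the polynomial
$(1-t)(1+t)^\varepsilon R_iR_l$ has degree at most $2m-1-\varepsilon$. So
$R_0,\dots,R_{q-1}$ are the orthogonal polynomials of $\tilde\sigma$.

Let $j<m$ and $l<q$. We claim that $\int S_jR_l\,d\tilde\sigma\ge0$. If
$l\ge j$, this is (\ref{eq:sign}) for $\tilde\sigma$. If $l<j$, write the
integral as $\int(1+t)^\varepsilon R_l\,S_j\,d\sigma_0$ and use
(\ref{eq:sign}) for $\sigma_0$. Since $j\le q$, Lemma \ref{lem:cone}(i) gives
$S_j\in\K(\tilde\sigma)$, and hence $k\in\K(\tilde\sigma)$. By Lemma
\ref{lem:cone}(ii), $kg_1=\pi+\tilde\omega u$, where $\pi$ is a nonnegative
combination of $R_0,\dots,R_{q-1}$ and $u\ge0$. With $p=\omega\pi$ we obtain
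\begin{equation}
k\,(g-h)=p+(1+t)^\varepsilon\tilde\omega^2u\ \ge\ p\qquad\text{on }[-1,1).
\label{eq:minorant}
\end{equation}

\emph{Step 3: $p$ is positive definite.} It suffices to treat $\omega R_l$ for
$l<q$, so we may assume $q\ge1$.

Suppose that $\varepsilon=0$. Then $R_l$ is a positive multiple of $S_l$. The
coefficient of $Z_m$ in $\omega$ is positive. For $i<m$ the coefficient of
$Z_i$ is $d_i^{-1}Q(\omega Z_i)=\omega(1)/N>0$. So $\omega R_l$ is a product
of two positive definite polynomials.

Suppose that $\varepsilon=1$. The polynomial $f_i=(1-t^2)\tilde\omega R_i$
vanishes at $1$ and at all the nodes, so $Qf_i=0$. For $i\le q-2$ its degree
is at most $2m-2$, and therefore $\int f_i\,d\nu=0$. For $i=q-1$ it equals
$-cZ_{2m-1}$ plus terms of lower degree, with $c>0$. Therefore
$\int f_{q-1}\,d\nu=c\,QZ_{2m-1}>0$. It follows that $\tilde\omega$ is a
nonnegative combination of $R_q$ and $R_{q-1}$. By Gasper's theorem,
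$\tilde\omega R_l$ is a nonnegative combination of the $R_i$.

It remains to see that each $(1+t)R_i$ is positive definite. Expand it in
$S_0,\dots,S_{i+1}$. The coefficient of $S_{i+1}$ is positive. For $j\le i$
the coefficient of $S_j$ has the sign of $\int S_jR_i\,(1-t^2)\,d\nu$, which
is nonnegative by (\ref{eq:sign}).

\emph{Step 4: summation.} The degree of $p$ is at most $2m-1-\varepsilon$, and
$p$ vanishes at the nodes. Hence $\int p\,d\nu=Qp=p(1)/N$. By (\ref{eq:pd}),
\[
\sum_{a\ne b}p(t_{ab})\ge N^2\int p\,d\nu-Np(1)=0 .
\]
Together with (\ref{eq:minorant}) this proves (\ref{eq:pair}). If $k\ne0$ and
$g$ is not a polynomial, then $u>0$ on $(-1,1)$. In that case
(\ref{eq:minorant}) is strict on $(t_m,1)$, which gives the last assertion.
\end{IEEEproof}

\section{Spectral Bounds}\label{sec:bounds}

Theorem \ref{thm:pair} is now converted into a bound on the whole spectrum.
Write
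\[
h=\frac1N\sum_{l<m}b_lZ_l,\qquad b_m=0,
\]
so that $b_0\ge b_1\ge\dots\ge b_m$. The \emph{model spectrum} of $Q$ and $g$
consists of the numbers
\[
\lambda_l=b_l-h(1),\qquad 0\le l\le m,
\]
with multiplicities $r_l=d_l$ for $l<m$ and $r_m=N-S_{m-1}(1)$. The last
multiplicity is positive, because
$S_{m-1}(1)=Q(S_{m-1}^2)>S_{m-1}(1)^2/N$. Since
$Nh(1)=\sum_{l<m}d_lb_l$, we have
\begin{equation}
\sum_{l=0}^mr_l=N,\qquad \sum_{l=0}^mr_l\lambda_l=0=\tr W_X .
\label{eq:trace}
\end{equation}

\begin{thm}\label{thm:main}
Let $Q$ be an $N$-quadrature, $g$ an absolutely monotonic function, and $X$
any code of size $N$. Then
\begin{equation}
\tr(W_X-\tau I)_+^2\ge\sum_{l=0}^mr_l(\lambda_l-\tau)_+^2
\qquad\text{for all }\tau\in\mathbb{R},
\label{eq:riesz}
\end{equation}
where $x_+=\max(x,0)$. Let $F$ be twice continuously differentiable on an
interval that contains the $\lambda_l$ and the spectrum of $W_X$, with $F''$
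nonnegative and nondecreasing. Then
\begin{equation}
\tr F(W_X)\ge\sum_{l=0}^mr_lF(\lambda_l).
\label{eq:main}
\end{equation}
If $F''>0$, $g>0$ and $g$ is not a polynomial, then equality in
(\ref{eq:main}) implies that $t_{ab}\le t_m$ for all $a\ne b$.
\end{thm}

\begin{IEEEproof}
For a symmetric matrix $A$ and a positive semidefinite matrix $K$ we have
$\tr AK\le\tr A_+K$ and $\tr(A_+-K)^2\ge0$. Hence
\begin{equation}
\tr A_+^2\ge2\tr AK-\tr K^2 .
\label{eq:dual}
\end{equation}
We choose a test matrix $K$ whose entries depend only on the $t_{ab}$. Put
\[
s=\lambda_m-\tau,\qquad c=s_+,\qquad \kappa_l=(b_l+s)_+-c\quad(0\le l\le m).
\]
The $\kappa_l$ are nonincreasing, $\kappa_m=0$, and $0\le\kappa_l\le b_l$. So
$k=N^{-1}\sum_{l<m}\kappa_lZ_l$ is admissible and $2h-k$ is positive definite.
Let $H=[h(t_{ab})]$ and $K_0=[k(t_{ab})]$, with their diagonals included. The
matrix $K=K_0+cI$ is positive semidefinite. Since $\lambda_m=-h(1)$,
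\[
W_X-\tau I=H+sI+\Delta,
\]
where $\Delta$ has zero diagonal and off-diagonal entries $(g-h)(t_{ab})$.
Theorem \ref{thm:pair} says that $\tr\Delta K\ge0$. Therefore (\ref{eq:dual})
gives
\[
\tr(W_X-\tau I)_+^2\ge\tr K_0(2H-K_0)+2(s-c)\tr K_0+2c\tr H+N(2sc-c^2).
\]
Here $\tr K_0=\sum_lr_l\kappa_l$ and $\tr H=\sum_lr_lb_l$. The polynomial
$k(2h-k)$ is positive definite, so by (\ref{eq:pd})
\[
\tr K_0(2H-K_0)=\sum_{a,b}k(t_{ab})\,(2h-k)(t_{ab})
\ge N^2\int k(2h-k)\,d\nu=\sum_lr_l\kappa_l(2b_l-\kappa_l).
\]
Collecting terms yields
\[
\tr(W_X-\tau I)_+^2\ge
\sum_{l=0}^mr_l\bigl[2(b_l+s)(\kappa_l+c)-(\kappa_l+c)^2\bigr].
\]
Since $b_l+s=\lambda_l-\tau$ and $\kappa_l+c=(\lambda_l-\tau)_+$, this is
(\ref{eq:riesz}).

Let $[\tau_0,\tau_1]$ be the smallest interval containing both spectra. On it,
Taylor's formula reads
\[
F(x)=F(\tau_0)+F'(\tau_0)(x-\tau_0)+\tfrac12F''(\tau_0)(x-\tau_0)_+^2
+\tfrac12\int_{\tau_0}^{\tau_1}(x-\tau)_+^2\,dF''(\tau).
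\]
By (\ref{eq:trace}), the affine part contributes equally to both sides of
(\ref{eq:main}). The other terms have nonnegative coefficients, so
(\ref{eq:main}) follows from (\ref{eq:riesz}).

If $F''>0$, equality in (\ref{eq:main}) forces equality in (\ref{eq:riesz}) at
$\tau=\tau_0\le\lambda_m$. For this $\tau$ we have $k=h$, which is nonzero
when $g>0$, and equality requires $\tr\Delta K=0$. The last assertion now
follows from Theorem \ref{thm:pair}.
\end{IEEEproof}

The bound is attained by every sharp configuration.

\begin{cor}\label{cor:sharp}
Let $C$ be a sharp configuration, let $X$ be any code of the same size, and
let $g$ be absolutely monotonic. Then $\tr F(W_X)\ge\tr F(W_C)$ for every $F$
as in Theorem \ref{thm:main}. In particular,
\[
\lambda_{\max}(W_X)\ge\lambda_{\max}(W_C),\qquad
\tr e^{\theta W_X}\ge\tr e^{\theta W_C}\quad(\theta>0),
\]
and, if $g(1)$ is finite,
\[
\tr G_X^{\,p}\ge\tr G_C^{\,p}\qquad\text{for all real }p\ge2 .
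\]
\end{cor}

\begin{IEEEproof}
Consider first any $(2m-2)$-design of size $N$, and put
$E_l=N^{-1}[Z_l(t_{ab})]$ for $l<m$. The matrix $E_l$ is positive
semidefinite, has trace $d_l$, and has rank at most $d_l$. The design property
gives $\tr E_l^2=d_l$ and $\tr E_lE_i=0$ for $i\ne l$. By the equality case of
the Cauchy--Schwarz inequality, $E_l$ is a projection of rank $d_l$, and these
projections are mutually orthogonal. Hence
\[
H-h(1)I=\sum_{l<m}b_lE_l-h(1)I
\]
has exactly the model spectrum. For $C$, with its own quadrature, we have
$\Delta=0$, so this matrix is $W_C$.

Now apply Theorem \ref{thm:main}. The three special cases follow from
(\ref{eq:riesz}) with $\tau\uparrow\lambda_0$, from $F(x)=e^{\theta x}$, and
from $F(x)=(x+g(1))^p$ on $[-g(1),\infty)$.
\end{IEEEproof}

\begin{example}
For the $240$ roots of $E_8$ the nodes are $-1,-\frac12,0,\frac12$. Each
$\lambda_l$ is a linear combination of the values of $g$ at the nodes, with
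the following coefficients.
\[
\begin{array}{c|r|rrrr}
l&r_l&g(\frac12)&g(0)&g(-\frac12)&g(-1)\\\hline
0&1&56&126&56&1\\
1&8&28&0&-28&-1\\
2&35&8&-18&8&1\\
3&112&-2&0&2&-1\\
4&84&-4&6&-4&1
\end{array}
\]
Under the strictness hypotheses of Theorem \ref{thm:main}, any other minimizer
consists of $240$ points with inner products at most $\frac12$. By the
uniqueness theorem of Bannai and Sloane \cite{BS}, it is isometric to the
$E_8$ configuration. The same conclusion holds for the $196560$ minimal
vectors of the Leech lattice.
\end{example}

Corollary \ref{cor:sharp} also applies to subspaces of higher dimension. With
the chordal distance, a Grassmann manifold embeds isometrically in a sphere
\cite{CHS}. A code of subspaces whose image is a regular simplex centered at
the origin, or a full cross-polytope, is optimal on that sphere. It is
therefore optimal among codes of subspaces.

Universal optimality does not pass to many-body energies automatically, and
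the convexity of $F$ cannot be omitted.

\begin{example}
Let $F(x)=x^3$ and $g(t)=(1+t)^r$. Then $\tr F(W_X)$ is the sum of
$g(t_{ab})g(t_{bc})g(t_{ca})$ over ordered triples of \emph{distinct} indices.
A face of the icosahedron contributes $(1+1/\sqrt5)^{3r}>3^r$. If instead two
points are placed at each vertex of an octahedron, every triple contributes at
most $2^r$. For large $r$, a small perturbation of the doubled octahedron thus
has lower energy than the icosahedron. Once repeated indices are allowed, as
in (\ref{eq:ring}), the icosahedron is optimal for every $r$.
\end{example}

The monotonicity of $F''$ can be omitted when the competitors are designs of
sufficient strength.

\begin{thm}\label{thm:design}
Let $Q$ be an $N$-quadrature with $m$ nodes, let $g$ be absolutely monotonic,
and let $X$ be a $(2m-2)$-design of size $N$. Then (\ref{eq:main}) holds for
every convex $F$.
\end{thm}

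\begin{IEEEproof}
Let $j<m$. As in the proof of Corollary \ref{cor:sharp}, the matrix
$\Pi_j=N^{-1}[S_j(t_{ab})]$ is a projection of rank $D_j=r_0+\dots+r_j$. By
Theorem \ref{thm:pair} with $k=S_j$,
\[
\tr\Pi_jW_X=\sum_{l\le j}r_l\lambda_l+\tr\Pi_j\Delta
\ge\sum_{l\le j}r_l\lambda_l .
\]
By Ky Fan's principle \cite{MOA}, the sum of the $D_j$ largest eigenvalues of
$W_X$ is at least the corresponding sum for the model spectrum. The partial
sums of the decreasingly ordered eigenvalues of $W_X$ form a concave sequence.
Those of the model spectrum are linear between consecutive terms of
$0,D_0,\dots,D_{m-1},N$. The two totals agree by (\ref{eq:trace}). Hence the
spectrum of $W_X$ majorizes the model spectrum, which implies (\ref{eq:main})
for convex $F$ \cite{MOA}.
\end{IEEEproof}

Every code is a $0$-design, so Theorem \ref{thm:design} places no restriction
on $X$ when $m=1$. This is the case of the simplex, studied in \cite{OM}, and
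of equiangular tight frames.

\section{Application to Coupled Oscillators and Coherent-State Codes}

This section treats two quantities that depend on the whole spectrum and are
not sums over pairs.

Place a quantum harmonic oscillator at each point of a code $X$, and couple
the oscillators through the Hamiltonian
\[
\frac12\sum_a\bigl(\hat p_a^2+z\,\hat q_a^2\bigr)
-\frac12\sum_{a\ne b}g(t_{ab})\,\hat q_a\hat q_b .
\]
Here $g$ may be any absolutely monotonic function, such as the Coulomb or
Yukawa kernel. This is a scalar model of many-body dispersion forces. The
system is stable when $z>\lambda_{\max}(W_X)$. With $\hbar=1$, its free energy
at temperature $T>0$ is $-\tr F_T(W_X)$, where
\[
F_T(x)=-T\log\Bigl(2\sinh\frac{\sqrt{z-x}}{2T}\Bigr).
\]
The product formula for $\sinh$ gives
\[
F_T(x)=T\log T-\frac T2\log(z-x)
-T\sum_{j\ge1}\log\Bigl(1+\frac{z-x}{(2\pi jT)^2}\Bigr).
\]
Each nonconstant term has a positive and increasing second derivative on
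$x<z$. So Corollary \ref{cor:sharp} applies. If any code of size $N$ is
stable, then a sharp configuration of that size is stable too, and it has the
largest free energy among stable codes at every temperature. Letting
$T\downarrow0$ gives the same statement for the ground state energy
$\frac12\tr\sqrt{zI-W_X}$. Thus sharp configurations have the weakest total
dispersion attraction, with all orders in the coupling included.

For the second application, let $X$ lie on the unit sphere of $\mathbb{R}^n$.
Encode message $a$ in the $n$-mode coherent state with real amplitude vector
$\sqrt E\,x_a$, where $E$ is the mean photon number. Two such states have
overlap $g(t_{ab})=e^{E(t_{ab}-1)}$, and this $g$ is absolutely monotonic. For
equiprobable messages, the average state $\varrho_X$ has the same nonzero
eigenvalues as $G_X/N$. By Theorem \ref{thm:main}, its R\'enyi entropy of
order $p\ge2$ satisfies
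\[
\frac{1}{1-p}\log\tr\varrho_X^{\,p}\le
\frac1{1-p}\log\sum_{l=0}^mr_l\Bigl(\frac{1+\lambda_l}{N}\Bigr)^p .
\]
The numbers $1+\lambda_l$ are nonnegative, since
$1+\lambda_m=g(1)-h(1)=\omega(1)g_1(1)$. Equality holds for a sharp
configuration at every $E$ and every $p\ge2$. Theorem \ref{thm:design} gives
the corresponding bound on the von Neumann entropy of $\varrho_X$, which is
the Holevo information of the code, when $X$ is a $(2m-2)$-design.

\section{Conclusion}

An inequality for pair energies with oscillating weights yields an explicit
lower bound on spectral energies of codes in spheres and projective spaces.
Sharp configurations attain it. They are therefore simultaneously optimal for
all absolutely monotonic interactions and all spectral functions with a
nonnegative, nondecreasing second derivative. This covers the cyclic $p$-body
energies (\ref{eq:ring}), the Schatten norms of order at least two, and the
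free energy of coupled oscillators. Two questions are left open. The first is
whether the design hypothesis can be removed from Theorem \ref{thm:design}.
That would show that sharp configurations maximize the determinant and the
entropy of the kernel matrix among all codes. The second is whether the
$600$-cell, which is universally optimal but not sharp, also minimizes these
spectral energies.

\end{document}
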